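# Scale Locking in Multi-Scale SSA: A Necessary and Sufficient Condition

Claude

*Autonomous unpublished manuscript*

## Abstract

Multi-scale singular-spectrum analysis (MS-SSA) uses the eigenvectors, or EOFs, of lag-covariance matrices of growing order as data-adaptive wavelets. Yiou, Sornette and Ghil observed numerically that these EOFs approach a fixed shape when the scale grows by the signal's preferred ratio. They proposed this "scale locking" as a test for discrete scale invariance. Later theorems give only sufficient conditions for convergence, of power-law type. We give a necessary and sufficient condition for nonnegative lag covariances $c_k$. An exact inversion formula across scales lets us prove that the limiting shapes of the first EOF determine the limiting covariance up to a factor. For a stationary series, the first EOF locks to a ratio $l$ if and only if $U(x)=\sum_{k\le x}k^2c_k$ is asymptotically invariant under dilation by $l$. It converges along all scales if and only if $U$ is regularly varying. No monotonicity, decay or spectral-gap assumption is made. For the covariance of the triadic Cantor set, the locking ratios are exactly the powers of 3.

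## 1. Introduction and motivation

Many geophysical and financial records look alike on different time scales. For long-memory noise, the resemblance holds under any magnification. For Cantor-like patterns of bursts, or log-periodic precursors of rupture, it holds only under the powers of one ratio. The latter property is called discrete scale invariance [2]. It is hard to distinguish these two cases, and both from the absence of scaling, without a parametric model.

Singular-spectrum analysis (SSA) [3, 4] expands a series in the eigenvectors of its lag-covariance matrix, known as empirical orthogonal functions (EOFs). Yiou, Sornette and Ghil [1] let the order of this matrix grow geometrically and treated the EOFs as wavelets chosen by the data. In their experiments, the EOFs of a triadic Cantor set converged when the scale was repeatedly tripled, but not when it was doubled. They suggested finding the preferred ratio by optimizing this convergence.

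Such a test is sound only if (I) scale invariance produces locking and (II) nothing else does. The theory known to us concerns (I), and only continuous scale invariance. Work on extreme Toeplitz eigenvalues goes back to Kac, Murdock and Szegő [5] and Parter [6]; see [7] for the eigenvectors when the spectral density has quadratic peaks. For long memory, Merlevède, Najim and Tian [8] treated the leading eigenvalues. Tian [9, Prop. 2.2] proved that each EOF of fixed rank converges uniformly if $c_k$ is regularly varying with index in $(-1,0)$. These results do not cover log-periodic or singular covariances, and they have no converse.

We prove both (I) and (II) for the first EOF and nonnegative lag covariances. Sec. 2 gives the inversion formula and the main theorem. Three classes of series are introduced in Sec. 3 and analyzed in Sec. 4. Sec. 5 compares the results with related approaches and states their limits. The main theorem is proved in the Appendix.

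## 2. Methodology

### 2.1 SSA and MS-SSA

Given real lag covariances $c_0,c_1,\dots$, let $C_M=(c_{|i-j|})_{0\le i,j<M}$. Its largest eigenvalue is $\lambda_M$, and a corresponding real eigenvector $\rho_M$ is EOF-1. The $c_k$ may be population covariances or, as in MS-SSA, the local estimates
$$c_k=\frac1{W-k}\sum_{j=0}^{W-k-1}x_jx_{j+k}\tag{1}$$
from a window of $W$ points. Except in Proposition 1, we assume

**(P)** $c_k\ge0$ for all $k\ge1$, and $c_1>0$.

By the Perron–Frobenius theorem, $\lambda_M$ is then simple and strictly increasing in $M$, while $\rho_M$ is positive and symmetric. We normalize $\sum_j\rho_M(j)=1$.

The *shape* $S_M$ of EOF-1 is the probability measure on $[-\frac12,\frac12]$ with mass $\rho_M(j)$ at $(j-\frac{M-1}2)/M$. Convergence of shapes means weak convergence, and "dist" is any metric for it.

### 2.2 Inversion across scales

Put $\Delta_m=\lambda_{m+1}-\lambda_m$ and $E_m(z)=\sum_j\rho_m(j)z^j$. Let $G_m(z)=E_{m+1}(z)E_m(1/z)$, and let $G_m^+$ be the part of $G_m$ with strictly positive powers of $z$.

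**Proposition 1.** *For any real sequence $c$ and any $M$, as $z\to0$,*
$$\sum_{k=1}^{M-1}c_kz^k=\sum_{m=1}^{M-1}\Delta_m\,\frac{G_m^+(z)}{G_m(z)}+O(z^M).\tag{2}$$

*Proof.* The Toeplitz matrix $\lambda_m-C_m$ is positive semidefinite. By Carathéodory's theorem [10, Ch. 4], there is a measure $\nu_m\ge0$ on the unit circle with
$$\int w^k\,d\nu_m=\lambda_m\delta_{k0}-c_{|k|},\qquad |k|<m.$$
Since $\int|E_m|^2d\nu_m=0$, the function $G_m$ vanishes on the supports of both $\nu_m$ and $\nu_{m+1}$. Set
$$R_m(z)=\int\frac{z}{w-z}\,d\nu_m(w)=-\sum_{k=1}^{m-1}c_kz^k+O(z^m).$$

As a function of $w$, the quotient $z\,[G_m(z)-G_m(w)]/(w-z)$ is a Laurent polynomial. Its exponents lie between $1-m$ and $m-1$, and its constant term is $-G_m^+(z)$. Its integral against $\nu_j$ is $G_m(z)R_j(z)$ for $j=m,m+1$. In this range of exponents, the moments of $\nu_{m+1}$ and $\nu_m$ differ only at $k=0$, by $\Delta_m$. Hence
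$$R_{m+1}-R_m=-\Delta_m\,G_m^+/G_m.\tag{3}$$
Summing over $m$, with $R_1=0$, gives (2). ∎

We also need a real form of (3). Under (P), $\lambda_m-C_m$ has rank $m-1$, so $\nu_m$ has exactly $m-1$ atoms. They are the zeros of $E_m$, which are therefore simple and lie on the unit circle.

Fix a time unit $W$. Let $P_m$ have mass $\rho_m(j)$ at $(j-\frac{m-1}2)/W$. Let $\tilde\nu_m$ be $W$ times the image of $\nu_m$ under $e^{i\xi/W}\mapsto\xi\in(-\pi W,\pi W]$. Define
$$\Phi_m(\xi)=\int\cos(\xi x)\,P_m(dx),\qquad N_m(\xi)=\frac12\iint\sin(\xi|x-y|)\,P_m(dx)P_{m+1}(dy),$$
$$F_m(\xi)=\frac1{2W}\int\cot\frac{\xi'-\xi}{2W}\;\tilde\nu_m(d\xi').$$
At $z=e^{i\xi/W}$ we have $R_m=-\frac12(\lambda_m-c_0)-iF_m$. By the symmetry of the EOFs, $G_m^+/G_m=\frac12+iN_m/(\Phi_m\Phi_{m+1})$. Thus (3) becomes
$$F_{m+1}-F_m=\Delta_m\,\frac{N_m}{\Phi_m\Phi_{m+1}}.\tag{4}$$

### 2.3 The shapes determine the covariance

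Let $W_n\to\infty$ and $0<L_*\le\infty$. For each $n$, let $c^{(n)}_k$, $0\le k<L_*W_n$, satisfy (P). We record these covariances in the measure
$$\sigma_n=\sum_{k\ge1}(k/W_n)^2\,c_k^{(n)}\,\delta_{k/W_n}\qquad\text{on }[0,L_*).$$

A locally finite measure $\sigma$ on $[0,L_*)$ is *admissible* if $\sigma([0,t])>0$ for all $t>0$. Write $\sigma_0=\sigma(\{0\})$, and $\Pi(dt)=t^{-2}\sigma(dt)$ for $t>0$. Thus $\Pi$ is the limiting covariance at macroscopic lags, and $\sigma_0$ collects the contribution of short lags.

For $L<\tau<L_*$ and $I_L=(-L/2,L/2)$, define, with $L^2$ norms,
$$\mathcal E(f)=\sigma_0\|f'\|^2+\int_{(0,\tau]}\|f(\cdot+t)-f\|^2\,\Pi(dt),$$
$$\beta(L)=\inf\{\mathcal E(f):f\in C_c^\infty(I_L),\ \|f\|=1\}.$$
The function $\beta$ is nonincreasing. Changing $\tau$ only adds a constant to it.

**Theorem 1.** *The following are equivalent.*

**(A)** *For each $L\in(0,L_*)$ there is a probability measure $S^L$, with support all of $[-\frac12,\frac12]$, such that the shapes $S_M$ computed from $c^{(n)}$ converge to $S^L$ whenever $M/W_n\to L$.*

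**(B)** *For some $a_n>0$, the measures $\sigma_n/a_n$ converge vaguely to an admissible $\sigma$ whose function $\beta$ is continuous.*

*In that case $\sigma$ determines the family $(S^L)$, and this family determines $\sigma$ up to a constant factor. Moreover, $\beta$ is continuous for every admissible $\sigma$, except possibly when $\sigma_0=0$ and $\Pi$ is finite near $0$ and has an atom.*

Condition (A) says nothing about eigenvalues. The key step is to recover their increments from the shapes, by taking residues of (4) at the first zero of $\Phi_m$. Formula (4) then recovers the covariance.

The order $M$ must be varied. If $c_1,\dots,c_{M-1}$ are positive, any small symmetric change of the weights of $\nu_M$ preserves both (P) and $\rho_M$. A single EOF at a single order therefore leaves about $M/2$ parameters free.

By the usual subsequence argument, (A) implies that $S^L$ is continuous in $L$ and that the convergence is uniform on compact ranges of $L$.

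## 3. Data sets

**Stationary series.** The first class consists of all positive-definite sequences $c$ that satisfy (P). It includes AR(1) red noise and persistent fractional Gaussian noise, as well as irregular covariances.

**Cantor set.** Let $x_j=1$ if the base-3 digits of $j\ge0$ are all 0 or 1, and $x_j=0$ otherwise. The exact Cantor series $P_1$ of [1] is this series with time stretched by a factor 2.

Let $s(k)$ count the nonzero digits of $k$ in base 3 with digits $-1,0,1$. Among the first $3^N$ points, the number of pairs of ones at lag $k\le(3^N-1)/2$ is $2^{N-s(k)}$. The normalized lag covariance is therefore the positive-definite sequence
$$c_k=2^{-s(k)}.\tag{5}$$

**Nonnegative signals in local windows.** The third class consists of individual signals $x_j\ge0$, analyzed with (1). One example is the Cantor series. Another is
$$x_j=j^{1/2}\,[1+0.2\cos(2\pi\log_2j)],\qquad x_0=0,\tag{6}$$
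which is the log-periodic signal of [1] up to offset, amplitude and time reversal.

## 4. Analytical results

### 4.1 Stationary series

Put $U(x)=\sum_{1\le k\le x}k^2c_k$. We say that a ratio $l>1$ *locks* if, for every $L>0$, the shapes $S_M$ converge whenever $M/l^n\to L$. Nothing is assumed about the limits.

**Theorem 2.** *Let $c$ be positive definite and satisfy (P).*

*(i) A ratio $l$ locks if and only if there are $a_n>0$ and a finite, nondecreasing $V\not\equiv0$ on $(0,\infty)$ such that*
$$U(l^nt)/a_n\to V(t)\tag{7}$$
*at all continuity points of $V$. Taking $V$ right-continuous, we then have $V(lt)=l^\gamma V(t)$ for some $\gamma\in[0,3]$.*

*(ii) Suppose that $l$ locks. For $r>1$, the following are equivalent:*

- *$r$ locks;*
- *$V(r\,\cdot)$ is proportional to $V$;*
- *$\mathrm{dist}(S_{\lfloor rM\rfloor},S_M)\to0$ as $M\to\infty$.*

*Either all ratios lock, or exactly the powers of one ratio $l_0$ do. In the second case, if $\log r/\log l_0$ is irrational, then $S_{\lfloor Lr^n\rfloor}$ diverges for every $L>0$.*

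*(iii) The full sequence $S_M$ converges if and only if $U$ is regularly varying. The limit depends only on the index $\gamma\in[0,3]$ of $U$, and it determines $\gamma$.*

*Proof.* (i) Take $W_n=l^n$ and $c^{(n)}=c$, so that $\sigma_n([0,t])=l^{-2n}U(l^nt)$.

Suppose that $l$ locks. The limits satisfy $S^{lL}=S^L$, and we must show that they have full support. Since $U(x)\le c_0x^3$, the positive sequence $l^{-4n}U(l^n)$ tends to 0. It therefore has infinitely many record minima. At such an index $n$,
$$U(l^{n-j})\ge l^{-4j}U(l^n),\qquad 0\le j\le n.$$
Along these indices, every vague limit of $\sigma_n/\sigma_n([0,1])$ is admissible on $[0,1)$. By Lemma 1 of the Appendix, $S^L$ has full support for $L<1$, and hence for all $L$. Theorem 1, with $L_*=\infty$, gives (7).

Conversely, assume (7), and define $\sigma$ by $\sigma([0,t])=V(t)$. Comparing the indices $n$ and $n+1$ gives $a_{n+1}/a_n\to\kappa$ and $V(lt)=\kappa V(t)$. In particular, $\sigma$ is admissible. Monotonicity and $U(x)\le c_0x^3$ give $1\le\kappa\le l^3$.

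It remains to check that $\beta$ is continuous. If $\kappa=1$, then $\sigma_0>0$. If $1<\kappa\le l^2$, then $\Pi$ has infinite mass near 0. Both cases are covered by the last statement of Theorem 1.

If $\kappa>l^2$, we show that $\Pi$ has no atoms. Let $t_0$ be a continuity point of $V$, and put $u_n=l^{-2n}U(l^nt_0)$. Then $u_{n+1}/u_n\to\kappa/l^2>1$. Summing over geometric blocks of lags gives
$$c_0+2\sum_{1\le k\le l^nt_0}c_k\le Cu_n.$$
The Cauchy–Schwarz inequality, applied to the sums of the process over two blocks of length $h$ shifted by $a$, gives
$$\sum_{k\in\mathbb Z}c_{|k|}\Big(1-\frac{|k-a|}h\Big)^+\le\sum_{k\in\mathbb Z}c_{|k|}\Big(1-\frac{|k|}h\Big)^+.$$
Take $a=\lfloor tl^n\rfloor$ and $h=\lfloor l^{n-j}t_0\rfloor$, divide by $u_n$, and let $n\to\infty$. This yields $\Pi(\{t\})\le C'(l^2/\kappa)^j$ for every $j$, so $\Pi(\{t\})=0$. Thus (B) holds, and $l$ locks.

(ii) The family $S^L$ is continuous and periodic in $\log L$. By uniform convergence on one period, $\mathrm{dist}(S_M,S^M)\to0$.

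Replacing $W_n$ by $rW_n$ replaces $V$ by $V(r\,\cdot)$ and $S^L$ by $S^{rL}$. By Theorem 1, $V(r\,\cdot)$ is therefore proportional to $V$ exactly when $\log r$ is a period. In that case $r$ locks and $\mathrm{dist}(S_{\lfloor rM\rfloor},S_M)\to0$.

Conversely, either of these two properties gives $\mathrm{dist}(S^{Lr^{n+1}},S^{Lr^n})\to0$ for every $L$. Along a subsequence, $n\log r$ tends to 0 modulo $\log l$. Hence $S^{rL}=S^L$.

The periods form a closed subgroup of $\mathbb R$, which gives the dichotomy. The last claim holds because an irrational rotation has dense orbits and $S^L$ is not constant.

(iii) By (i) and (ii), $S_M$ converges exactly when (7) holds for $l=2$ with $V(r\,\cdot)$ proportional to $V$ for all $r$. This means that $V$ is proportional to $t^\gamma$. The convergence in (7) is then locally uniform, by monotonicity, so it is equivalent to $U(xt)/U(x)\to t^\gamma$. Theorem 1 shows that $\gamma$ and the limit determine each other. ∎

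Part (iii) lists every shape that a scale-independent first EOF can approach. Each solves the ground-state equation (11) below for the operator in Table 1. All of them occur: take $c_k=(1+k)^{\gamma-3}$, which is positive definite by Pólya's criterion.

| Index of $U$ | Operator on the interval |
|---|---|
| $\gamma=0$ | second derivative; the shape is a cosine arch |
| $0<\gamma<2$ | fractional Laplacian of order $2-\gamma$ |
| $\gamma=2$ | logarithmic Laplacian |
| $2<\gamma\le3$ | kernel $\lvert x-y\rvert^{\gamma-3}$; the shape is flat for $\gamma=3$ |

*Table 1. The possible limits of EOF-1 under (P).*

### 4.2 The Cantor set

**Corollary 1.** *For the covariance (5), the locking ratios are exactly $3,9,27,\dots$. The sequence $S_{\lfloor L2^n\rfloor}$ diverges for every $L>0$.*

*Proof.* Let $d_j$ be independent, with values $-1,0,1$ and probabilities $\frac14,\frac12,\frac14$. On $[-3^i/2,3^i/2]$, the measure $2^{-n}\sum_kc_{|k|}\delta_{k/3^n}$ equals $2^i$ times the law of $3^i\sum_{j=1}^{n+i}d_j3^{-j}$. These laws converge as $n\to\infty$, so (7) holds with $l=3$. The limit $\Pi$ gives mass $2^{-n-s(k)}$ to the interval of length $3^{-n}$ centered at $k3^{-n}>0$.

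Put $\alpha=\log2/\log3$, and let $T$ be the set of $t>0$ such that
$$\limsup_{\varepsilon\to0}\varepsilon^{-\alpha}\,\Pi([t-\varepsilon,t+\varepsilon])>0.$$
Every positive triadic rational lies in $T$. Conversely, a point of $T$ is a limit of numbers $k3^{-n}$ with $s(k)$ bounded. These are sums of boundedly many signed powers of 3, with exponents bounded above. Along a subsequence each term is constant or tends to 0, so the limit is a triadic rational.

If $r$ locks, then $\Pi(r\,\cdot)$ is proportional to $\Pi$, and so $rT=T$. Both $r$ and $1/r$ are then triadic rationals, which forces $r$ to be a power of 3. Theorem 2(ii) gives the remaining claim. ∎

### 4.3 Local windows

Theorem 1 is deterministic, so it applies as it stands to the estimates (1) from a single record, with $L_*=1$. The next statement gives a condition on the signal itself.

**Corollary 2.** *Let $x_j\ge0$, with $x_jx_{j+1}>0$ for some $j$. Suppose that constant multiples of $\sum_jx_j\delta_{j/l^n}$ converge vaguely on $[0,\infty)$ to a measure $\mu$ without atoms. If $\mu([0,\theta])>0$, then (A) holds for the windows $W_n=\lfloor\theta l^n\rfloor$. In particular, EOF-1 converges at the fixed ratio $W/M=3$ used in [1].*

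*Proof.* Let $X,X'$ be independent, with the law obtained by normalizing $\mu$ on $[0,\theta]$. By (1), suitable multiples of $\sigma_n$ converge to a measure $\sigma$ with $\sigma_0=0$ and
$$\Pi(dt)=(1-t)^{-1}\,\mathbb P(|X-X'|/\theta\in dt).$$
This measure has no atoms and charges every interval $(0,t)$. Hence (B) holds. ∎

The hypothesis holds with $l=3$ for the Cantor series and with $l=2$ for the signal (6).

## 5. Concluding remarks

For nonnegative covariances, scale locking of EOF-1 is equivalent to asymptotic scale invariance. When some ratio locks, Theorem 2(ii) also justifies the estimator suggested in [1]: the limiting discrepancy between shapes vanishes exactly at the true ratios.

The closest earlier theorem is Tian's [9]. Its hypothesis on $c_k$ falls within the case $2<\gamma<3$ of Theorem 2(iii). Under that hypothesis it gives a stronger mode of convergence, and it covers the higher EOFs. Our results add the converse, the remaining values of $\gamma$, and the discretely scale-invariant case. Other estimators of a preferred ratio, such as [11], assume the invariance from the outset.

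Part (iii) resembles the classical description of stable domains of attraction by truncated second moments [12]. The measures $\nu_m$ are those of Pisarenko's method [13]. The positivity arguments in the Appendix are standard for Dirichlet forms [14], and Lemma 3 rests on a theorem of Barnard, Dayawansa, Pearce and Weinberg [15]. We have not found formula (2), or the recovery of eigenvalues from shapes, in earlier work.

The limit theorems require (P). They do not cover covariances that change sign, such as that of the Southern Oscillation index, and centering a series may destroy (P). They concern EOF-1 and weak convergence only. We give no convergence rates or finite-sample significance levels.

## 6. Appendix: Proof of Theorem 1

We use the notation of Sec. 2.2 with $W=W_n$, and write $\hat g(\xi)=\int g(x)e^{-i\xi x}dx$.

### 6.1 Subsequential limits

In Secs. 6.1 and 6.2, suppose that along a subsequence $\sigma_n/a_n$ converges to an admissible $\sigma$, and that $m/W_n\to L\in(0,L_*)$. Rescaling $c^{(n)}$, we may take $a_n=1$. Write $I=I_L$, and fix $\tau\in(L,L_*)$ with $\sigma(\{\tau\})=0$. Set
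$$\mathcal Lf(x)=\int_{[0,\tau]}\frac{f(x+t)+f(x-t)-2f(x)}{t^2}\,\sigma(dt),\qquad b_m=c_0+2\sum_{1\le k\le\tau W_n}c_k-\lambda_m,$$
where the integrand at $t=0$ is $f''(x)$. Define $\mathcal L_n$ in the same way from $\sigma_n$. For $f\in C_c^\infty$, we have $\mathcal L_nf\to\mathcal Lf$ uniformly and $\mathcal E(f)=-\langle\mathcal Lf,f\rangle$.

The form $\mathcal E$ extends to $L^2$ as a weighted norm of $\hat f$, possibly infinite. The value $\beta(L)$ is unchanged if we allow all $f$ with $\mathcal E(f)<\infty$ that vanish off $I$. To see this, split $f$ in two by a smooth partition of unity, translate both pieces inward, and mollify.

The matrix $\lambda_m-C_m$ is the restriction of $-\mathcal L_n-b_m$ to the $m$ lattice points carrying $P_m$. Row sums give $b_m\ge0$. Testing against a sampled smooth function shows that $b_m$ is bounded above.

For $g\in C_c^\infty(-L,L)$ and large $n$, Poisson summation gives
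$$\int\sum_{j\in\mathbb Z}\hat g(\xi+2\pi jW_n)\,\tilde\nu_m(d\xi)=-\mathcal L_ng(0)-b_mg(0).\tag{8}$$
Take $g(x)=h(Rx)$, where $\hat h\ge0$ everywhere and $\hat h>0$ on $[-1,1]$. We obtain, uniformly in $n$,
$$\tilde\nu_m([-R,R])\le CR^3,\qquad R\ge1.\tag{9}$$

Along a further subsequence, $P_m\to p$ weakly, $b_m\to b$, and $\tilde\nu_m\to\nu$ vaguely. Then $\Phi_m\to\Phi=\hat p$ locally uniformly in $\mathbb C$. By Hurwitz's theorem $\Phi$ has only real zeros, and $\nu$ is carried by them. From (8) and (9),
$$\int\hat g\,d\nu=-\mathcal Lg(0)-bg(0),\qquad g\in C_c^\infty(-L,L).\tag{10}$$
For $g(x)=x^2h(x)$ with $h$ even, the right side is $-2\int h\,d\sigma$. So **$\nu$ is nonzero and determines $\sigma$ on $[0,L)$.**

Extend $\rho_m$ by zero. Then $(\mathcal L_n+b_m)\rho_m$ vanishes on the window and is nonnegative outside it. In the limit,
$$(\mathcal L+b)p\ \text{ is a nonnegative measure that vanishes on }I.\tag{11}$$
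Finally,
$$\beta(L+)\le b\le\beta(L).\tag{12}$$
For the upper bound, apply (10) to the autocorrelation of $f\in C_c^\infty(I)$. For the lower bound, let $\varphi_\varepsilon\ge0$ be an even mollifier supported in $[-\varepsilon,\varepsilon]$. By (11), $\mathcal E(p*\varphi_\varepsilon)\le b\|p*\varphi_\varepsilon\|^2$.

### 6.2 Three lemmas

**Lemma 1.** *Let $u\ge0$ be a finite measure on $\bar I$ with $(\mathcal L+b)u=0$ on $I$. If $u$ vanishes on an open subinterval, then $u(I)=0$. Moreover, $\operatorname{supp}p=\bar I$.*

*Proof.* Let $J\subset I$ be a maximal open interval with $u(J)=0$.

Suppose first that $\Pi$ charges every neighborhood of 0. For $0\le f\in C_c^\infty(J)$,
$$0=\int(\mathcal Lf+bf)\,du=\iint[f(x+t)+f(x-t)]\,u(dx)\,\Pi(dt).$$
So $u(J\pm t)=0$ for $\Pi$-almost every $t\le\tau$. Choosing such a $t<|J|$ shows that $u$ vanishes on a neighborhood of $\bar J$. Hence $J=I$ and $u=0$.

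Otherwise, $\sigma_0>0$ and $\Pi$ is finite on $(0,\tau]$. The equation shows that $u''$ is a measure on $I$, so $u$ is continuous there. It also gives $u''\le Cu$. Gronwall's inequality, started in $J$, gives $u=0$ on $I$. In this case (11) makes $p''$ a measure on all of $\mathbb R$, so $p$ has no atoms at the endpoints.

In either case, a gap in the support of $p$ would force $p=0$. ∎

**Lemma 2.** *Let $Q$ be odd, of bounded variation, and zero off $\bar I$. If $v=(\mathcal L+b)Q$ is a bounded function that vanishes on $I$, then $Q=0$ almost everywhere.*

*Proof.* Put $\mathcal A(f)=\mathcal E(f)-b\|f\|^2$. By (12), $\mathcal A\ge0$ on functions that vanish off $I$. We have
$$\mathcal A(Q*\varphi_\varepsilon)=-\int v\,(Q*\varphi_\varepsilon*\varphi_\varepsilon)=O(\varepsilon),$$
because the integrand is bounded and supported within $2\varepsilon$ of the endpoints. Fatou's lemma gives $\mathcal A(Q)\le0$.

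Now $\mathcal A(Q)=\mathcal A(Q^+)+\mathcal A(Q^-)-2\mathcal E(Q^+,Q^-)$, and $\mathcal E(Q^+,Q^-)\le0$. Hence $\mathcal A(Q^+)=0$. By the Cauchy–Schwarz inequality for $\mathcal A$, it follows that $(\mathcal L+b)Q^+=0$ on $I$.

If $Q\ne0$, then $Q$ is negative on some interval and positive on its mirror image. This contradicts Lemma 1 for $u=Q^+$. ∎

The next lemma uses the following result [15, Theorem 1]. *Suppose that a polynomial has nonnegative coefficients and a nonzero constant term. If one divides out the factors $1-z/z_j$ for all its zeros with $|\arg z_j|\le t$, the quotient has nonnegative coefficients.*

**Lemma 3.** *The function $\Phi$ has a smallest positive zero $\xi_*\ge\pi/L$. This zero is simple, and $N(\xi_*)>0$, where*
$$N(\xi)=\tfrac12\iint\sin(\xi|x-y|)\,p(dx)\,p(dy).$$

*Proof.* The function $\Phi$ is even, entire, of exponential type and nonconstant. It therefore has zeros, and they are real. It is positive on $(-\pi/L,\pi/L)$. Define
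$$q(x)=\xi_*^{-1}\int\sin\big(\xi_*(x-y)^+\big)\,p(dy).$$
Since $\Phi(\xi_*)=0$, the continuous function $q$ vanishes off $I$. It satisfies $q''+\xi_*^2q=p$. Thus $\hat q=\Phi/(\xi_*^2-\xi^2)$, and $q$ is even and nonzero.

Let $\xi_m$ be the first positive zero of $\Phi_m$. By Hurwitz's theorem, $\xi_m\to\xi_*$. Put $\theta=\xi_m/W_n$. The coefficients of $E_m(z)/(1-2z\cos\theta+z^2)$ are
$$\frac1{\sin\theta}\sum_i\rho_m(i)\sin\big((j+1-i)^+\theta\big).$$
They are nonnegative by [15]. Passing to the limit gives $q\ge0$. Since $p$ has full support, $N(\xi_*)=\xi_*\int q\,dp>0$.

Suppose that $\xi_*$ were a multiple zero. Then $\hat q$ would vanish on the support of $\nu$. Applying (10) to $g=q*f$, with $f\in C_c^\infty(I)$, shows that $v=(\mathcal L+b)q$ vanishes on $I$. By (11), $v''+\xi_*^2v$ is a measure, so $v'$ is bounded. Lemma 2 then gives $q'=0$, a contradiction. ∎

### 6.3 (B) implies (A)

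By (12) and the continuity of $\beta$, every subsequential limit has $b=\beta(L)$. Let $p$ and $p'$ be two limits, possibly from different sequences with the same $\sigma$. Put $Q(x)=(p-p')((-\infty,x])$, which is odd almost everywhere.

By (11), the derivative of $(\mathcal L+b)Q$ is a finite measure that vanishes on $I$. So $(\mathcal L+b)Q$ is bounded, and it is constant on $I$. Being odd, it vanishes there. Lemma 2 gives $p=p'$.

The limit is thus unique and depends only on $\sigma$ and $L$. It has full support by Lemma 1.

### 6.4 (A) implies (B)

Let $p_L$ be $S^L$ dilated to $\bar I_L$, with associated functions $\Phi^L$ and $N^L$.

**Step 1: compactness.** Fix $r=3L/5<s<L<L_*$, and let $m/W_n\to L$. Let $\mathcal L_n^r$ and $b_m^r$ be defined as above, with $r$ in place of $\tau$. For $f\in C_c^\infty(I_L)$ and large $n$, the eigenvalue equation reads
$$\int\mathcal L_n^rf\,dP_m+\sum_{rW_n<k<m}c_k\int\Big[f\big(x+\tfrac k{W_n}\big)+f\big(x-\tfrac k{W_n}\big)\Big]P_m(dx)=-b_m^r\int f\,dP_m.$$
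The first term is $O(\sigma_n([0,r]))$.

First take a nonzero $f\ge0$ supported in $(-L/20,L/20)$. The sum vanishes and $\int f\,dp_L>0$, so $b_m^r=O(\sigma_n([0,r]))$.

Next take $f\ge0$ positive on $[r-L/2,\,s-L/2]$. Since $-L/2\in\operatorname{supp}p_L$, the integrals in the sum are bounded below for $rW_n<k\le sW_n$. Hence $\sigma_n([0,s])=O(\sigma_n([0,r]))$.

For any $s<L_*$ we can choose $L$ so that $r\le0.9s$. By iteration, $\sigma_n([0,t'])=O(\sigma_n([0,t]))$ for all $0<t<t'<L_*$.

Fix $0\le\chi\in C_c([0,L_*))$ with $\chi(0)=1$, and put $a_n=\int\chi\,d\sigma_n$. The sequence $\sigma_n/a_n$ is vaguely precompact, and all its limits are admissible. We rescale so that $a_n=1$. In particular, Lemma 3 applies to every $p_L$.

**Step 2: eigenvalues from shapes.** Let $\xi(L)$ be the first positive zero of $\Phi^L$, and let $w_m=\tilde\nu_m(\{\xi_m\})>0$. Define
$$H^L(\xi)=\frac{N^L(\xi)\,(\xi(L)-\xi)^2}{\Phi^L(\xi)^2},\qquad H_m(\xi)=\frac{N_m(\xi)\,(\xi_m-\xi)(\xi_{m+1}-\xi)}{\Phi_m(\xi)\,\Phi_{m+1}(\xi)}.$$
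By Lemma 3, $H^L$ is analytic near $\xi(L)$ and positive at that point.

Restrict $m/W_n$ to a compact range. By Hurwitz's theorem, $\xi(L)$ is continuous and $\xi_m-\xi(m/W_n)\to0$ uniformly. There is also a fixed radius such that, on the disc of that radius about $\xi(m/W_n)$ and for large $n$:

- $\Phi_m$ and $\Phi_{m+1}$ each have exactly one zero;
- $H^{m/W_n}$ is analytic and bounded away from 0;
- $H_m-H^{m/W_n}\to0$ uniformly.

On this disc, the only singular part of $F_m$ is $w_m/(\xi_m-\xi)$. Equation (4) reads
$$F_{m+1}-F_m=\frac{\Delta_mH_m(\xi)}{(\xi_m-\xi)(\xi_{m+1}-\xi)}.$$
The left side has no double pole, so $\xi_m\ne\xi_{m+1}$. Comparing residues gives
$$\Delta_m=\frac{w_m(\xi_m-\xi_{m+1})}{H_m(\xi_m)},\qquad\frac{w_{m+1}}{w_m}=\frac{H_m(\xi_{m+1})}{H_m(\xi_m)}.\tag{13}$$
In particular, $\xi_m$ decreases with $m$. With the continuous function $h(L)=(\partial_\xi\log H^L)(\xi(L))$, we have uniformly
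$$\log(w_{m+1}/w_m)=\big(h(m/W_n)+o(1)\big)(\xi_{m+1}-\xi_m).$$

Fix $L_0$, and put $w^{(n)}=w_{\lfloor L_0W_n\rfloor}$. Sums of these increments are Stieltjes sums with monotone, uniformly convergent integrators. Hence, locally uniformly as $m/W_n\to L$,
$$\frac{w_m}{w^{(n)}}\to w(L)=\exp\int_{L_0}^Lh(L')\,d\xi(L').$$
By (13), vaguely on $(0,L_*)$,
$$\frac1{w^{(n)}}\sum_m\Delta_m\,\delta_{m/W_n}\to D(dL)=-\frac{w(L)\,d\xi(L)}{H^L(\xi(L))}.\tag{14}$$
The measure $D$ has no atoms and depends only on the family $(S^L)$.

**Step 3: covariance from shapes.** Let $\sigma$ be a subsequential limit of $\sigma_n$, and fix $L$. By (9), $w^{(n)}$ is bounded. Passing to a further subsequence, we may assume that $w^{(n)}\to w_\infty$ and that $\tilde\nu_{\lfloor LW_n\rfloor}\to\nu_L$. We may also assume that $\tilde\nu_{\lfloor\varepsilon W_n\rfloor}\to\nu_\varepsilon$ for each $\varepsilon=1/j<L$.

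Sum (4) over $\lfloor\varepsilon W_n\rfloor\le m<\lfloor LW_n\rfloor$, and differentiate three times. The partial-fraction expansion of the cotangent gives
$$F_m'''(\xi)=6\sum_{j\in\mathbb Z}\int\frac{\tilde\nu_m(d\xi')}{(\xi'-\xi+2\pi jW_n)^4}.$$
By (9), the terms with $j\ne0$ contribute $O(1/W_n)$, and the term $j=0$ has uniformly small tails. For nonreal $\xi$, where no $\Phi^{L'}$ vanishes, (14) therefore yields
$$6\int\frac{(\nu_L-\nu_\varepsilon)(d\xi')}{(\xi'-\xi)^4}=w_\infty\,\partial_\xi^3\int_\varepsilon^L\frac{N^{L'}(\xi)}{\Phi^{L'}(\xi)^2}\,D(dL').\tag{15}$$

The left side is meromorphic, and its poles determine $\nu_L-\nu_\varepsilon$. By Lemma 3, $\nu_\varepsilon$ does not charge $(-\pi/\varepsilon,\pi/\varepsilon)$. If $w_\infty$ were 0, letting $\varepsilon\to0$ would give $\nu_L=0$, which is impossible.

So $w_\infty>0$, and (15) shows that $\nu_L/w_\infty$ depends only on the shapes. By (10), so does $\sigma/w_\infty$ on $[0,L)$. Since $L$ is arbitrary and $\int\chi\,d\sigma=1$, all subsequential limits $\sigma$ coincide.

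By (14), the differences of the $b_m$ converge to increments of $w_\infty D$. Along a subsequence, $b_{\lfloor LW_n\rfloor}$ thus converges to a continuous function $b(L)$ on $(0,\tau)$. For $L'<L$, (12) gives
$$b(L)\le\beta(L)\le\beta(L'+)\le b(L').$$
Letting $L'\uparrow L$ shows that $\beta=b$ is continuous. This proves (B).

Finally, suppose that two sequences have the same family $(S^L)$. Interlacing them gives a sequence that satisfies (A), and hence (B). Their limits $\sigma$ are therefore proportional.

### 6.5 Continuity of $\beta$

The function $\beta$ is left-continuous by definition. We prove right-continuity in two cases.

**Case 1: $\sigma_0>0$, or $\Pi$ is infinite near 0.** Let $0<\varepsilon<\delta$ be small. Choose $f\ge0$ vanishing off $I_{L+\varepsilon}$, with $\|f\|=1$ and $\mathcal E(f)\le\beta(L+\varepsilon)+\varepsilon$.

There is a $t\in[\varepsilon,\delta]$ such that $\|f(\cdot+t)-f\|\to0$ as $\varepsilon\to0$. If $\sigma_0>0$, take $t=\varepsilon$. Otherwise, choose $t$ so that the squared norm is at most $\mathcal E(f)/\Pi([\varepsilon,\delta])$.

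Let $u$ and $v$ be the minimum and maximum of $f$ and $f(\cdot+t)$. They are supported in intervals of lengths $L$ and $L+2\delta$, respectively, and their norms tend to 1. Also $\mathcal E(u)+\mathcal E(v)\le2\mathcal E(f)$, since taking absolute values does not increase $\mathcal E$. Letting $\varepsilon\to0$ gives
$$\beta(L)+\beta(L+2\delta)\le2\beta(L+).$$
Letting $\delta\to0$ gives $\beta(L)\le\beta(L+)$.

**Case 2: $\sigma_0=0$, and $\Pi$ is finite on $(0,\tau]$ with no atoms.** Let $K$ be convolution with the even extension $\Pi_e$ of this restriction. Then
$$\mathcal E(f)=\Pi_e(\mathbb R)\|f\|^2-\langle Kf,f\rangle.$$
For an interval $J$, the Cauchy–Schwarz inequality gives
$$\|\mathbf 1_JK\|^2\le\Pi_e(\mathbb R)\,\sup_y\Pi_e(J-y),$$
which tends to 0 with $|J|$. Removing the two end strips of $I_{L+\varepsilon}$ therefore changes the supremum of $\langle Kf,f\rangle$ over the unit ball by $o(1)$. Hence $\beta(L+)=\beta(L)$, and Theorem 1 is proved. ∎
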